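\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\nabla}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\osc}{osc}

\title[Nonlinear Schauder estimates with weights]{Schauder estimates for parabolic equations of $p$-Laplace type with degenerate or singular weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove H\"older continuity of the gradient, up to a characteristic hyperplane $\Sigma$, for bounded solutions of conormal problems of parabolic $p$-Laplace type whose weight is a power $a$ of the distance to $\Sigma$. The result holds for every $p>1$ and every $a>-1$, for general vector fields with H\"older coefficients. The estimates are uniform over a scale invariant class of weights, and in particular under regularization of the weight. The main step is a Liouville theorem for ancient solutions with bounded gradient. We deduce analogous results for curved characteristic manifolds and for the fractional $p$-Laplacian defined by extension.
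\end{abstract}

\maketitle

\section{Introduction}
This paper concerns parabolic equations that lose ellipticity in two independent ways: where the gradient of the solution vanishes, and on a hyperplane where a weight tends to zero or to infinity. The model is
\begin{equation}\label{model}
y^a\partial_tu=\div(y^a|\D u|^{p-2}\D u)\quad\text{in }\{y>0\},\qquad a>-1,\quad p>1,
\end{equation}
the gradient flow of $\frac1p\int y^a|\D u|^p$ in $L^2(y^a)$. More generally, we consider
\begin{equation}\label{eq}
\begin{cases}
\rho\, b\,\partial_tu-\div(\rho\,\A(X,\D u))=\rho f&\text{in }Q_1,\\
\lim_{y\to0^+}\rho\,\A(X,\D u)\cdot\ee=0&\text{on }\Sigma.
\end{cases}
\end{equation}
Points are written $X=(z,t)=(x,y,t)$ with $x\in\R^N$, $N\ge1$, and $\D$, $\div$ act in $z$. We set $\Sigma=\{y=0\}$, $\ee=e_{N+1}$, and $H^y=H\cdot\ee$ for a vector $H$. We use the distance $d(X,X')=\max\{|z-z'|_\infty,|t-t'|^{1/2}\}$ and, for $y_0\ge0$, the cylinders
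\[
Q_r(X_0)=\{X: d(X,X_0)<r,\ t<t_0,\ y>0\},\qquad Q_r=Q_r(0).
\]
Fix $-1<a_-\le0\le a_+$. The weight belongs to the class $\W$ of positive functions $\rho=\rho(y)$ such that
\begin{equation}\label{W}
(y/s)^{a_-}\le\rho(y)/\rho(s)\le(y/s)^{a_+}\qquad\text{for }0<s\le y.
\end{equation}
It contains $(\e^2+y^2)^{a/2}$ for all $a\in[a_-,a_+]$ and $\e\ge0$. We write $dm=\rho\,dzdt$. With $h(s)=(\mu+s)^{p-2}$, $\mu\in[0,1]$, our assumptions on $\A$, $b=b(z)$ and $f$ are
\begin{gather}
\begin{aligned}
(\A(X,\xi)-\A(X,\eta))\cdot(\xi-\eta)&\ge L^{-1}h(|\xi|+|\eta|)|\xi-\eta|^2,\\
|\A(X,\xi)-\A(X,\eta)|&\le L\,h(|\xi|+|\eta|)|\xi-\eta|,
\end{aligned}\label{A1}\\
|\A(X,\xi)-\A(X',\xi)|\le L\,d(X,X')^\alpha\,(1+|\xi|h(|\xi|)),\label{A2}\\
L^{-1}\le b\le L,\qquad[b]_{C^{0,\alpha}}\le L,\qquad\int_{Q_1}|f|^qdm\le L^q\,m(Q_1).\label{A3}
\end{gather}
No symmetry or variational structure is imposed. Since $\A(X,0)$ need not vanish, a forcing term $\div(\rho F)$ with $F$ H\"older continuous is included. A bounded function $u$ with $\D u\in L^p(Q_1,m)$ is a \emph{weak solution} if
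\[
\int_{Q_1}\big(-bu\,\partial_t\phi+\A(X,\D u)\cdot\D\phi-f\phi\big)\,dm=0
\]
for all Lipschitz $\phi$ vanishing near the closure of $\partial Q_1\setminus\Sigma$. The conormal condition is encoded in the freedom of $\phi$ on $\Sigma$.

\smallskip
Each of the two degeneracies is well understood on its own. For weighted equations, H\"older continuity of solutions goes back to \cite{FKS,CS}; see \cite{HKM} for the nonlinear elliptic case. For \emph{linear} equations with weight $y^a$, Schauder estimates were obtained by Sire, Terracini and Vita \cite{STV} and Terracini, Tortone and Vita \cite{TTV} in the elliptic case. The parabolic case is due to Audrito, Fioravanti and Vita \cite{AFV}, whose paper is our starting point. Higher order estimates, systems and Sobolev estimates are treated in \cite{AFV2,DJ,DP}.

For $\rho\equiv1$ and $p\ne2$, H\"older continuity of the gradient is the theorem of DiBenedetto and Friedman \cite{DF,DiB}, extended to the boundary by Lieberman \cite{Lie}. Recent Schauder estimates in that setting can be found in \cite{BDGLS,Ant}.

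The closest nonlinear result with weights that we know is that of Dong, Phan and Sire \cite{DPS}. They consider elliptic equations with Lipschitz, uniformly monotone fields, that is $p=2$. They prove weighted $W^{1,q}$ estimates, and Lipschitz estimates when the field does not depend on $x$. When $a$ is a positive integer, \eqref{model} is the unweighted equation for cylindrically symmetric functions. Outside such cases we know of no proof of continuity of the gradient up to $\Sigma$ for $p\neq2$, even for stationary solutions of \eqref{model}.

The classical proofs show that $|\D u|^2$ is a subsolution. Here, differentiation in $y$ produces the term $-ay^{-2}\A^y(\D u)\,\partial_yu$, which scales like the principal part. It has the wrong sign in the model case if $a<0$, and no sign for general $\A$ or $\rho$. Reflection across $\Sigma$ makes a general field discontinuous, and leaves the Muckenhoupt class $A_p$ if $a\ge p-1$.

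\subsection*{Main results}
The norm of $C^{1,\beta}$ below is the parabolic one: it controls $u$, $\D u$, the $\beta$-H\"older seminorm of $\D u$ with respect to $d$, and the $\frac{1+\beta}2$-H\"older seminorm of $u$ in $t$.

\begin{teo}\label{main}
Let $p>1$, $\rho\in\W$, $q>N+3+a_+$ be finite and $0<\alpha\le1-\frac{N+3+a_+}q$. Assume \eqref{A1}--\eqref{A3} and $|\A(X,0)|\le L$. Let $u$ be a weak solution of \eqref{eq} with $|u|\le L$.
\begin{enumerate}
\item[(i)] There are $\beta\in(0,1)$ and $C$, depending only on $N,a_\pm,p,q,\alpha,L$, such that
\[
\|u\|_{C^{1,\beta}(Q_{1/2})}\le C,\qquad\A(X,\D u)\cdot\ee=0\quad\text{on }\Sigma\cap\overline{Q_{1/2}}.
\]
\item[(ii)] Let $X_0\in\overline{Q_{1/2}}$ and $\mu+|\D u(X_0)|>0$. If $D_\xi\A$ exists and is continuous near $(X_0,\D u(X_0))$, then $u$ is of class $C^{1,\alpha}$ near $X_0$.
\end{enumerate}
\end{teo}

The constants do not depend on $\rho\in\W$, so the estimate is $\e$-stable in the sense of \cite{STV,AFV}. For linear equations one may take $\mu=1$, and (ii) gives the sharp exponent of \cite{AFV}, now for nonsymmetric matrices and all weights in $\W$. The exponent $\beta$ comes from compactness and is not explicit. In general it cannot be replaced by $\alpha$, as $p$-harmonic functions show. For $p$ close to $1$ the boundedness of $u$ cannot be dropped, even if $\rho\equiv1$ \cite{DiB}. We do not treat systems.

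The core of the proof is the following rigidity statement.

\begin{teo}\label{liou}
Let $p>1$, $\rho\in\W$, and let $\A=\A(\xi)$ satisfy \eqref{A1}. Let $u$ be a weak solution of
\[
\rho\,\partial_tu=\div(\rho\,\A(\D u))\quad\text{in }\R^{N+1}_+\times(-\infty,0)
\]
with the conormal condition. If $\D u$ is bounded, then $u=c+\xi\cdot z$, with $\A^y(\xi)=0$.
\end{teo}

Truncations of tangential derivatives solve uniformly parabolic inequalities, so these derivatives become constant at large scales. What remains is a one-dimensional degenerate problem, which we handle with an entropy adapted to the weight (Lemma \ref{oned}).

Theorem \ref{liou} implies that Lipschitz solutions of \eqref{eq} are nearly affine at every small scale. We then follow the slope from small scales to large ones. This yields both the gradient bound and its modulus of continuity, and the equation is never differentiated in $y$ in more than one space dimension.

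Several tools are borrowed. Blow-up proofs of Schauder estimates come from Simon \cite{Sim}, and we use them as in \cite{Ser,AFV}. Intrinsic cylinders and the alternative between small and nondegenerate gradient are from \cite{DF}. The use of flatness in the nondegenerate case follows \cite{Sav,IJS}. Tangential derivatives are treated before the normal one also in \cite{Lie,DPS}.

\smallskip
We record two consequences. The first concerns the curved setting of \cite{AFV}.

\begin{cor}\label{curved}
Let $a>-1$, and let $\Omega\subset\R^{N+1}$ be a domain with a $C^{1,\alpha}$ boundary portion $\Gamma$. Let $\delta\in C^{1,\alpha}(\overline\Omega)$ be positive in $\Omega$, with $\delta=0$ and $\D\delta\ne0$ on $\Gamma$. Let $u$ be a bounded weak solution of
\[
\delta^a\partial_tu-\div(\delta^a\A(X,\D u))=\delta^af\quad\text{in }\Omega\times(-1,0),
\]
with the conormal condition on $\Gamma$. Assume that $\A$ is as in Theorem \ref{main} and that $f\in L^q(\delta^a)$, $q>N+3+\max\{a,0\}$. Then $\D u$ is locally H\"older continuous in $(\Omega\cup\Gamma)\times(-1,0)$, and $\A(X,\D u)$ is tangent to $\Gamma$ on $\Gamma$.
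\end{cor}

For the second, let $s\in(0,1)$ and, for $v\in W^{s,p}(\R^N)$, set
\[
\mathcal E_{s,p}(v)=\min\Big\{\int_{\R^{N+1}_+}y^{p-1-sp}|\D U|^p\,dz:\ U(\cdot,0)=v\Big\}.
\]
The first variation of $\mathcal E_{s,p}$ is the nonlinear analogue of the Caffarelli--Silvestre operator; see \cite{SV,CKKSS}.

\begin{cor}\label{frac}
For all $s\in(0,1)$ and $p>1$ there is $\beta=\beta(N,s,p)>0$ such that local minimizers of $\mathcal E_{s,p}$ in an open set $\Omega\subset\R^N$ belong to $C^{1,\beta}_{\rm loc}(\Omega)$.
\end{cor}

The corresponding problem for the Gagliardo energy is treated in \cite{GJS,LOS}. The two energies are comparable, but comparability does not transfer gradient estimates.

\subsection*{Structure of the paper}
Sections \ref{s2} and \ref{s3} collect facts about weights and subsolutions. Section \ref{s4} contains a compactness lemma and an approximation by equations with uniformly monotone fields. Theorem \ref{liou} is proved in Section \ref{s5}. Section \ref{s6} gives the gradient bound, and Section \ref{s7} completes the proofs of the main results.

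\section{Functional setting}\label{s2}
\subsection{Weights}
Put $D=N+1+a_+$. The class $\W$ is invariant under dilations and under multiplication by positive constants. From \eqref{W},
\begin{equation}\label{w1}
|\rho'(y)|\le C\frac{\rho(y)}y,\qquad\int_s^y\rho\le C(y-s)\rho(y),\qquad\int_0^y\rho\ge c\,y\rho(y).
\end{equation}
Moreover $m(Q_r(X))$ is comparable to $r^{N+3}\rho(y+r)$. Hence $m$ is doubling, and $m(Q_r(X))\ge cr^{D+2}m(Q_1(X_0))$ whenever $Q_r(X)\subset Q_1(X_0)$. We write
\[
\|v\|_{r,X}=\Big(\frac1{m(Q_r(X))}\int_{Q_r(X)}|v|^2dm\Big)^{1/2},
\]
and omit the centre when it is clear. By H\"older's inequality, \eqref{A3} gives
\begin{equation}\label{fsmall}
r\|f\|_{r,X}\le CLr^\alpha\qquad\text{if }Q_r(X)\subset Q_1.
\end{equation}
\emph{Affine} functions are always independent of $t$. For affine $\ell$ and any function $\varphi(t)$,
\begin{equation}\label{aff}
r|\D\ell|\le C\|\ell-\varphi\|_{r,X},\qquad|\ell(z)|\le C\|\ell\|_{r,X}.
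\end{equation}

The second inequality in \eqref{w1} gives the weighted $L^1$ Poincar\'e inequality on intervals, hence on the bases of all our cylinders. Together with doubling, it implies \cite{HK} the Sobolev inequality
\begin{equation}\label{sob}
\|v\|_{L^{D/(D-1)}(\rho)}\le C\|\D v\|_{L^1(\rho)}
\end{equation}
on the base of $Q_1$, if $\rho(1)=1$ and $v$ vanishes on the faces not contained in $\Sigma$. Finally, integrating $(v^2)'$ and using $\rho(y)\le y^{a_-}\rho(y')$ for $y\le y'\le1$, we get
\begin{equation}\label{strip}
\int_0^sv^2\rho\,dy\le Cs^{1+a_-}\int_0^1(v^2+|v'|^2)\rho\,dy,\qquad s\le1/2.
\end{equation}

\subsection{Weak solutions}\label{weak}
Every equation or inequality of the form $\rho b\partial_tv-\div(\rho H)=\rho f$ is meant as in the introduction, and so includes the conormal condition. Constant vectors parallel to $\Sigma$ may be dropped from $H$.

Functions with $v,\D v\in L^p(m)$ can be approximated locally, up to $\Sigma$, by Lipschitz functions. To see this, mollify in $(x,t)$, pass to $v(x,\max\{y,s\},t)$, and mollify in $y$. The middle step converges along a sequence $s\to0$, because $\int_0^s\rho\le Cs\rho(s)$ and $\liminf_{s\to0}s\rho(s)|g(s)|=0$ for $g\in L^1(\rho)$. With Steklov averages, this justifies the usual energy computations.

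We also allow the \emph{interior setting}, in which $\rho\equiv1$ and the constraint $y>0$ is removed. Distances to $\Sigma$ are then read as $+\infty$. An \emph{entire} solution is one defined for all $t<0$ in the half-space or, in the interior setting, in $\R^{N+1}$. We require it to lie in $L^2(Q_R,m)$, together with its gradient, for all $R$. A direction is \emph{tangential} if it is parallel to $\Sigma$. In the interior setting every direction is tangential.

A function $h>0$ on $(0,\infty)$ is \emph{admissible} if $h(1)=1$ and, for $s\ge s'$, the ratio $h(s)/h(s')$ lies between $1$ and $(s/s')^{p-2}$. This class is compact for locally uniform convergence, is preserved by $h\mapsto h(\lambda\,\cdot)/h(\lambda)$, and contains a multiple of $(\mu+s)^{p-2}$.

\begin{lem}\label{avg}
Let $L^{-1}\le b\le L$ and $c_0\in\R$. Suppose that $\rho b\partial_tv-\div(\rho(H+c_0\ee))=\rho f$ in $Q_1(X_0)$, with $|\D v|\le1$, $|H|\le1$ and $\|f\|_1\le1$. Then
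\[
\osc_{Q_1(X_0)}v\le C\big(1+|c_0|\min\{1,1/y_0\}\big).
\]
If $y_0\le1$, then also $|c_0|\le C$.
\end{lem}
\begin{proof}
Let $\phi(z)\ge0$ be Lipschitz and vanish on the faces not in $\Sigma$. The mean $M_\phi(t)=\int\rho b\phi v\,dz/\int\rho b\phi\,dz$ satisfies $|v-M_\phi|\le C$ and
\[
M_\phi'\int\rho b\phi=-c_0\int\rho\,\partial_y\phi+\int\rho(f\phi-H\cdot\D\phi).
\]
Fix a cut-off $\phi_0(x)$. For the first claim take $\phi=\phi_0(x)(1-|y-y_0|)_+$, and note that $|\int\rho\partial_y\phi|=|\int\rho'\phi|\le Cy_0^{-1}\int\rho\phi$ when $y_0\ge2$.

For the second take $\phi=\phi_0(x)(1-y/s)_+$. The coefficient of $c_0$ in $M_\phi'$ then lies between $1/(Cs)$ and $C/s$. Subtract the identities for $s=1$ and for a small fixed $s$, and integrate in time. Since the two means differ by at most $C$, we obtain $|c_0|\le C$.
\end{proof}

\section{Estimates for subsolutions}\label{s3}
We call $w$ a \emph{$\Lambda$-subsolution} if $w,\D w\in L^2(m)$ locally up to $\Sigma$ and, for some $H$,
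\[
\rho\partial_tw-\div(\rho H)\le0,\qquad|H|\le\Lambda|\D w|,\qquad H\cdot\D w\ge\Lambda^{-1}|\D w|^2.
\]
De Giorgi's iteration uses only the Caccioppoli and Sobolev inequalities (see \cite[Section 3]{AFV}). With \eqref{sob} and the usual interpolation, it gives the standard bound
\begin{equation}\label{sup}
\sup_{Q_{r/2}}w\le\frac C{m(Q_r)}\int_{Q_r}w_+\,dm,\qquad C=C(N,a_\pm,\Lambda).
\end{equation}

\begin{lem}\label{sub}
Let $w$ be an entire $\Lambda$-subsolution.
\begin{enumerate}
\item[(i)] If $M=\operatorname{ess\,sup}w<\infty$ and $\sigma>0$, then $m(\{w\le M-\sigma\}\cap Q_R)/m(Q_R)\to0$ as $R\to\infty$.
\item[(ii)] There is $\gamma_0=\gamma_0(N,a_\pm,\Lambda)\in(0,1)$ such that, if $-w$ is also a $\Lambda$-subsolution and $\|w\|_R=O(R^{\gamma_0})$ as $R\to\infty$, then $w$ is constant.
\end{enumerate}
\end{lem}
\begin{proof}
We claim that for each $\sigma\in(0,1)$ there are $\theta,c>0$ such that
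\begin{equation}\label{growth}
w\le1\text{ in }Q_2,\quad m(\{w\le0\}\cap Q_1)\ge\sigma m(Q_1)\quad\Longrightarrow\quad w\le1-c\text{ in }Q_\theta.
\end{equation}
We use Moser's logarithmic estimate \cite{Mos}, with $\rho(1)=1$. The function $v=\log\frac{1+\e}{1+\e-w_+}\ge0$ is a $\Lambda$-subsolution, with the extra term $-\Lambda^{-1}\rho|\D v|^2$ on the right-hand side. Let $\zeta=\prod_i(2-|z_i|)$ and $I(t)=\int v\zeta^2\rho\,dz$. Then $I'\le C-c\int|\D v|^2\zeta^2\rho\,dz$.

The weight $\zeta^2\rho$ supports a Poincar\'e inequality, since each of its one-dimensional factors $\omega$ satisfies $\min\{\int^s\omega,\int_s\omega\}\le C\omega(s)$. There is a set $T\subset(-1,0)$, $|T|\ge\sigma/2$, of times at which $v$ vanishes on at least a fraction $\sigma/2$ of the base of $Q_1$. Hence $I'\le C-cI^2\chi_T$. It follows that $I\le C$ on $(-\sigma/4,0)$, whatever the size of $I(-1)$. By \eqref{sup}, $v\le C$ in $Q_{\sqrt\sigma/4}$, and $\e\to0$ gives \eqref{growth}.

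If (i) failed, \eqref{growth} would give $w\le M-c$ in $Q_{\theta R}$ for a fixed $c>0$ and arbitrarily large $R$, which is absurd. For (ii), \eqref{growth} with $\sigma=1/2$ yields $\osc_{Q_{\theta R}}w\le(1-c/2)\osc_{Q_{2R}}w$. Iterate this and use \eqref{sup}.
\end{proof}

\section{Approximation results}\label{s4}
The first lemma identifies blow-up limits.

\begin{lem}\label{comp}
Let $\rho_k\in\W$, $X_k=(0,d_k,0)$, $R_k\to\infty$, and
\[
\rho_kb_k\partial_tv_k-\div\big(\rho_k(B_k(\D v_k)+P_k+c_k\ee)\big)=\rho_kf_k\quad\text{in }Q_{R_k}(X_k),
\]
where $c_k\in\R$ and the monotone fields $B_k$ converge locally uniformly to a continuous $B$. Suppose that, for every $R$, on $Q_R(X_k)$ we have $b_k(z)\to b_\infty\in(0,\infty)$ uniformly and
\[
\|v_k\|_R+\|\D v_k\|_R+\|B_k(\D v_k)\|_R\le C_R,\qquad\|P_k\|_R+\|f_k\|_R\to0.
\]
Suppose also that one of the following holds.

\textbf{Case 1:} $d_k\to\infty$ and $c_k/d_k\to0$. We then translate $X_k$ to the origin and set $c_\infty=0$.

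\textbf{Case 2:} $d_k$ converges to a finite limit and $c_k\to c_\infty\in\R$.

Then there is an entire solution $v$ of $\rho b_\infty\partial_tv=\div(\rho(B(\D v)+c_\infty\ee))$, in the interior setting in Case 1 and with some $\rho\in\W$ in Case 2, with the following property. Along a subsequence, $\D v_k\rightharpoonup\D v$ in $L^2_{\rm loc}$ away from $\Sigma$, and $\|v_k-\ell\|_R\to\|v-\ell\|_R$ for all $R$ and all affine $\ell$.
\end{lem}
\begin{proof}
Normalize $\rho_k(1+d_k)=1$. In Case 1, $\rho_k\to1$ locally uniformly. We move the term $c_k\ee$ to the right-hand side, where it adds $c_k\rho_k'/\rho_k\to0$ to $f_k$. In Case 2, a subsequence of $\rho_k$ converges locally uniformly in $(0,\infty)$, and $\rho_k\le Cy^{a_-}$ near $0$.

On compact sets away from $\Sigma$, $\partial_t(\rho_kb_kv_k)$ is bounded in $L^2_tH^{-1}_z$. So the spatial mollifications of $\rho_kb_kv_k$ at a fixed scale $s$ are precompact in $L^2$. They differ from $\rho b_\infty v_k$ by $O(s)+o(1)$, because $\D v_k$ is bounded in $L^2$. Thus, along a subsequence and away from $\Sigma$, $v_k\to v$ strongly, while $\D v_k\rightharpoonup\D v$ and $B_k(\D v_k)\rightharpoonup H$ weakly in $L^2_{\rm loc}$.

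By \eqref{strip} and H\"older's inequality, the strips $\{y<s\}$ contribute uniformly little to the norms and to the weak formulation. So the norms converge, and $v$ solves the limit equation with $H$ in place of $B(\D v)$.

Test the two equations with $\phi v_k$ and $\phi v$, where $\phi$ is smooth and compactly supported away from $\Sigma$. All terms other than $\phi B_k(\D v_k)\cdot\D v_k$ converge to the corresponding terms for $v$. Hence $\rho_kB_k(\D v_k)\cdot\D v_k\to\rho H\cdot\D v$ in distributions. Monotonicity now gives $(H-B(\eta))\cdot(\D v-\eta)\ge0$ a.e., for every $\eta$. As $B$ is continuous, $H=B(\D v)$ by Minty's argument.
\end{proof}

\begin{lem}\label{approx}
Let $u$ be as in Theorem \ref{main}. There are fields $\A_j$ and solutions $u_j$ of \eqref{eq} in $Q=Q_{7/8}$, with $\A_j$ in place of $\A$, such that $\D u_j\in L^2(Q,m)$, $|u_j|\le C$ and $u_j\to u$ in $L^2(Q,m)$. The fields satisfy \eqref{A1}, \eqref{A2} and $|\A_j(X,0)|\le C$, with $C$ in place of $L$ and with admissible functions $h_j$ such that $0<\inf h_j\le\sup h_j<\infty$. Here $C$ depends only on $N,a_\pm,p,q,L$.
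\end{lem}
\begin{proof}
\emph{Step 1: The fields.} Let $\widetilde\A^k$ be the mollification of $\A$ in $\xi$ at scale $1/k$. Let $\chi$ be a cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
\[
\A^k(X,\xi)=\chi(|\xi|/k)\,\widetilde\A^k(X,\xi)+C_1k^{p-2}(|\xi|-k/2)_+\frac\xi{|\xi|}.
\]
The norm and the ellipticity constant of $D_\xi\widetilde\A^k$ are both comparable to $(\mu+1/k+|\xi|)^{p-2}$. Differentiating $\chi$ produces a term of size $Ck^{p-2}$, supported in $\{|\xi|\ge k\}$. There the derivative of the last summand is at least $\frac12C_1k^{p-2}I$. So, for a large $C_1$, the norm and the ellipticity constant of $D_\xi\A^k$ are comparable to $h^k(|\xi|)$, where
\[
h^k(s)=(\mu+1/k+\min\{s,k\})^{p-2}.
\]
Integration along segments gives \eqref{A1}, and \eqref{A2} is immediate. Also $\A^k\to\A$ locally uniformly.

\emph{Step 2: The boundary data.} Put $H=\A(X,\D u)$. We construct Lipschitz functions $\varphi_j$ with $|\varphi_j|\le L$, and bounded $H_j$, $f_j$, such that $\rho b\partial_t\varphi_j-\div(\rho H_j)=\rho f_j$ in $Q$ and
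\[
\varphi_j\to u\text{ in }L^2,\qquad\D\varphi_j\to\D u\text{ in }L^p,\qquad H_j\to H\text{ in }L^{p'},\qquad f_j\to f\text{ in }L^1.
\]
After taking backward Steklov averages of $u,H,f$, we may assume that $\partial_tu$ is bounded. Then $-\div(\rho H)=\rho g$, with $g=f-b\partial_tu$. The procedure of Section \ref{weak} gives $\varphi_j$, and in addition $\partial_t\varphi_j\to\partial_tu$ in $L^1$.

Next mollify $H=(H',H^y)$ and $g$ in $x$. Then $\rho H^y=-\int_0^y\rho\,(g+\div_xH')$, and therefore $s^{-1}\int_{\{s<y<2s\}}|H^y|\,dm\to0$ as $s\to0$. So we can cut $H$ off near $\Sigma$, and then mollify $\rho H$, with small errors in $L^{p'}$ for $H$ and in $L^1$ for $g$. This gives $H_j$, and the equation defines $f_j$.

Choose $k=k(j)$ so large that $G_j=|H_j-\A^k(X,\D\varphi_j)|$ tends to $0$ in $L^{p'}$ and $G_j\le k^{p-1}/j$. Set $\A_j=\A^{k(j)}$. This field is Lipschitz and strongly monotone in $\xi$. By \cite[Chapter 2]{Lio}, the corresponding problem \eqref{eq} has a solution $u_j$ in $Q$ equal to $\varphi_j$ on the parabolic boundary outside $\Sigma$.

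\emph{Step 3: The uniform bound.} Since $p>1$, we have $\A_j(X,\xi)\cdot\xi\ge|\xi|-C$. For $\lambda\ge L$ let
\[
v=(u_j-\lambda)_+,\qquad V(\lambda)=m(\{v>0\}),\qquad Y=\sup_t\int v^2\rho\,dz+\int|\D v|\,dm.
\]
By \eqref{sob} and H\"older's inequality, $\int v^{1+2/D}dm\le CY^{1+1/D}$. Testing with $v$ and using $f\in L^{D+2}$, we find
\[
Y\le CV+C\int|f|v\,dm\le CV+CY^{\frac{D+1}{D+2}}V^{\frac1{D+2}}.
\]
Thus $Y\le CV$, and $(\lambda'-\lambda)^{1+2/D}V(\lambda')\le CV(\lambda)^{1+1/D}$ for $\lambda'>\lambda$. Iteration gives $u_j\le C$. The lower bound is symmetric.

\emph{Step 4: Convergence.} Let $w=u_j-\varphi_j$ and $J=(\A_j(X,\D u_j)-\A_j(X,\D\varphi_j))\cdot\D w\ge0$. Testing the difference of the equations with $w$ gives
\[
\sup_t\int w^2\rho\,dz\le C\int(G_j|\D w|-J)_+\,dm+C\|f-f_j\|_{L^1(m)}.
\]
Where $|\D w|\ge1+|\D\varphi_j|$, we have $J\ge c|\D w|\min\{|\D w|,k\}^{p-1}$. So, for large $j$, the integrand vanishes unless $|\D w|\le1+|\D\varphi_j|+CG_j^{1/(p-1)}$. The right-hand side therefore tends to $0$.
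\end{proof}

\section{Liouville theorems}\label{s5}
All results of this section include the interior setting. In that case conclusions about the last component of the flux are omitted.

\subsection{Uniformly monotone fields}
For a field $B$ we consider the inequalities
\begin{equation}\label{um}
|B(\xi)-B(\eta)|\le\Lambda|\xi-\eta|,\qquad(B(\xi)-B(\eta))\cdot(\xi-\eta)\ge\Lambda^{-1}|\xi-\eta|^2.
\end{equation}

\begin{lem}\label{liou0}
Let $B$ satisfy \eqref{um} for all $\xi,\eta$. Let $v$ be an entire solution of $\rho\partial_tv=\div(\rho B(\D v))$ with $\|v\|_R=O(R^{1+\gamma})$. Assume that $0\le\gamma\le\gamma_0$, or that $B$ is affine and $0\le\gamma<1$. Then $v$ is affine and $B^y(\D v)=0$.
\end{lem}
\begin{proof}
\emph{Step 1: Differences.} Caccioppoli's inequality gives $\|\D v\|_R+\|B(\D v)\|_R=O(R^\gamma)$. Let $w$ be the difference between $v$ and a translate of $v$, either tangential or backward in time. Then $\pm w$ are $\Lambda$-subsolutions. We claim that $\|w\|_R=O(R^\gamma)$.

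This is clear for tangential translations. For $w(t)=v(t)-v(t-s)$, integrate the equation over $(t-s,t)$, test with $w(t)$ times a spatial cut-off, and integrate in $t$. For large $R$ this gives
\[
\|w\|_R^2\le Cs\,\|B(\D v)\|_{3R}\big(\|\D v\|_{3R}+R^{-1}\|v\|_{3R}\big)=O(R^{2\gamma}).
\]

\emph{Step 2: Each $w$ is constant.} If $\gamma\le\gamma_0$, this is Lemma \ref{sub}(ii). If $B$ is affine, $w$ solves a homogeneous linear equation. The computation of Step 1, applied to $w$, shows that its differences are $O(R^{\gamma-1})$, so they vanish by \eqref{sup}. In the interior setting we are done. Otherwise $w=w(y)$, and the conormal condition forces $w'=0$.

\emph{Step 3: Conclusion.} In the interior setting $v=c+\xi\cdot z+\tau t$, and the equation gives $\tau=0$. Otherwise $v=\xi'\cdot x+\tau t+\varphi(y)$ and $\rho B^y(\D v)=\tau\int_0^y\rho$. By \eqref{w1}, $|B^y(\D v)|\ge c|\tau|y$. Since $\gamma<1$, we get $\tau=0$. Then $B^y(\xi',\varphi')=0$, and $\varphi'$ is constant by strict monotonicity.
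\end{proof}

We deduce that flatness propagates to small scales. Given $u$, a field $\A_0(\xi)$ and a centre $X_0$, define for affine $\ell$
\[
E(r,\ell)=r^{-1}\|u-\ell\|_{r,X_0}+\min\{1,r/y_0\}\,|\A_0^y(\D\ell)|.
\]
The second term measures the failure of the conormal condition as seen at scale $r$. It lets us treat all centres at once.

\begin{pro}\label{flat}
For every $\Lambda\ge1$ there are $\gamma\in(0,\alpha]$, $\delta_0>0$ and $K$, depending only on $N,a_\pm,\alpha,\Lambda$, with the following property. Let $\A_0$ be continuous and monotone, $\Lambda^{-1}\le b\le\Lambda$ and $[b]_{C^{0,\alpha}}\le\Lambda$. Let $u$, with $u,\D u\in L^2(m)$, solve
\[
\rho b\partial_tu-\div\big(\rho(\A_0(\D u)+P)\big)=\rho f\quad\text{in }Q_1(X_0).
\]
Let $\ell_0$ be affine, let $U$ be the ball of radius $1/\Lambda$ centred at $\D\ell_0$, and let $0<\delta\le\delta_0$. Assume that:
\begin{enumerate}
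\item[(a)] $\A_0$ satisfies \eqref{um} whenever $\xi\in U$, and $\eta$ either lies in $U$ or is a value of $\D u$;
\item[(b)] for $r\le1$, $|P|\le\delta r^\alpha(1+|\D u-\D\ell_0|)$ in $Q_r(X_0)$ and $r\|f\|_r\le\delta r^\alpha$;
\item[(c)] $E(1,\ell_0)\le\delta$.
\end{enumerate}
Then there is an affine $\ell$ with $|\D\ell-\D\ell_0|\le K\delta$ and $\|u-\ell\|_r\le K\delta r^{1+\gamma}$ for all $r\le1$.

If $D\A_0$ has a given modulus of continuity on $U$, one can take $\gamma=\alpha$, with $K$ and $\delta_0$ depending also on that modulus.
\end{pro}
\begin{proof}
Let $\gamma=\min\{\alpha,\gamma_0(N,a_\pm,\Lambda^2)\}$, or $\gamma=\alpha$ under the last assumption.

\emph{Step 1: Contradiction argument.} It suffices to find $K$ and $\delta_0$ such that, for every $j\ge1$, some affine $\ell_j$ satisfies
\begin{equation}\label{dec}
E(2^{-j},\ell_j)\le K\delta2^{-j\gamma}.
\end{equation}
Indeed \eqref{aff} then gives
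\begin{equation}\label{inc}
|\D\ell_j-\D\ell_{j-1}|+2^j|\ell_j(z_0)-\ell_{j-1}(z_0)|\le CK\delta2^{-j\gamma},
\end{equation}
and $\ell=\lim\ell_j$ has the required properties, after enlarging $K$.

Suppose that for each $k$ there is a counterexample with $K=k$ and $\delta=\delta_k\le k^{-2}$. Let $j_k$ be the first index at which \eqref{dec} cannot be achieved. As $E(2^{-j},\ell_0)\le C^j\delta_k$, we have $j_k\to\infty$. Put
\[
r_k=2^{-j_k},\qquad\e_k=k\delta_kr_k^\gamma,\qquad\ell^k=\ell_{j_k-1},\qquad\xi_k=\D\ell^k,\qquad d_k=y_0/r_k.
\]
By \eqref{inc}, $|\xi_k-\D\ell_0|\le C/k$.

\emph{Step 2: The blow-up sequence.} Define
\begin{gather*}
v_k(x,y,t)=\frac{(u-\ell^k)(x_0+r_kx,\,r_ky,\,t_0+r_k^2t)}{r_k\e_k},\\
B_k(\eta)=\frac{\A_0(\xi_k+\e_k\eta)-\A_0(\xi_k)}{\e_k},\qquad c_k=\frac{\A_0^y(\xi_k)}{\e_k}.
\end{gather*}
Then $v_k$ solves an equation as in Lemma \ref{comp}. For $1\le R\le1/r_k$, assumption (a) and \eqref{dec}, \eqref{inc} for $j<j_k$ give
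\begin{equation}\label{gr}
\|v_k\|_R\le CR^{1+\gamma},\qquad\min\{1,R/d_k\}|c_k|\le CR^\gamma.
\end{equation}
If $d_k$ is bounded, so is $c_k$. If $d_k\to\infty$, then $\limsup|c_k|/d_k\le CR^{\gamma-1}$ for every $R$, so $c_k/d_k\to0$. Along a subsequence we are thus in one of the two cases of that lemma.

By (b), and since $\gamma\le\alpha$, on $Q_R(X_k)$ we have
\[
|P_k|\le R^\alpha(2/k+\delta_k|\D v_k|),\qquad\|f_k\|_R\le1/k.
\]
By (a), $|B_k(\D v_k)|\le\Lambda|\D v_k|$ and $B_k(\D v_k)\cdot\D v_k\ge\Lambda^{-1}|\D v_k|^2$. So Caccioppoli's inequality bounds $\|\D v_k\|_R$; in Case 1 we first move $c_k\ee$ to the right-hand side. It follows that $\|P_k\|_R\to0$. Along a subsequence, $b_k$ tends to a constant and $B_k$ to a field $B$ satisfying \eqref{um} globally. If $D\A_0$ has a fixed modulus of continuity, $B$ is linear.

\emph{Step 3: Conclusion.} By Lemma \ref{comp}, \eqref{gr} and Lemma \ref{liou0}, the limit $v$ is affine. In Case 2, moreover, $B^y(\D v)+c_\infty=0$. Let $\ell$ be the affine function obtained by scaling $v$ back and adding $\ell^k$. Then
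\[
\e_k^{-1}E(r_k,\ell)=\|v_k-v\|_1+\min\{1,1/d_k\}|c_k+B_k^y(\D v)|\to0.
\]
This contradicts the choice of $j_k$.
\end{proof}

\subsection{Degenerate fields}
In one dimension, strict monotonicity of the flux is enough.

\begin{lem}\label{oned}
Let $g:\R\to\R$ be continuous and strictly increasing. Let $w(y,t)$ be an entire solution of $\rho w_t=(\rho g(w_y))_y$ on the half-line, with $w_y$ bounded. Then $w$ is affine and $g(w_y)=0$.
\end{lem}
\begin{proof}
We may assume that $g$ has slope $1$ outside a bounded interval. Let $M(y)=\rho(y)^{-1}\int_0^y\rho$ and fix $\tau>0$. By \eqref{w1}, there is $Y$ such that $\tau M(y)>\sup g(w_y)$ for $y\ge Y/2$.

\emph{Step 1: $w_t\in L^2(\rho)$ on $(0,Y)$, locally in time.} Let $\zeta=2Y-y$ and $\mathcal H=L^2((0,2Y),\zeta^2\rho)$. Let $\mathcal F(v)=\int_0^{2Y}\zeta^2\rho\,\Psi(v_y)$, where $\Psi'=g$. We take as its domain the closure of the Lipschitz functions in $H^1(\zeta^2\rho)$. Then $\mathcal F$ is convex and lower semicontinuous on $\mathcal H$.

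Using test functions $\zeta^2\phi$, we see that $w$ is a variational solution of
\[
w_t+\partial\mathcal F(w)\ni2g(w_y)/\zeta,
\]
and the right-hand side is bounded in $\mathcal H$. Variational solutions are unique by monotonicity. By Brezis' theorem \cite[Theorem 3.6]{Bre}, such an equation, with forcing in $L^2_t\mathcal H$ and initial datum in the domain of $\mathcal F$, has a solution whose time derivative lies in $L^2_t\mathcal H$. This proves the claim.

\emph{Step 2: An entropy inequality.} By Step 1 and the conormal condition,
\[
F:=\rho\,(g(w_y)-\tau M)=\int_0^y\rho\,(w_t-\tau)\quad\text{in }(0,Y),
\]
and $F<0$ for $y\ge Y/2$. Set
\[
\psi(y)=\int_0^y(Y-s)\rho(s)\,ds,\qquad\Phi(y,s)=\psi(y)\rho(y)\int_{-\infty}^s(g(\sigma)-\tau M(y))_+\,d\sigma,
\]
and $I(t)=\int_0^Y\Phi(y,w_y)\,dy$. The function $\Phi$ is convex in $s$, with
\[
\Phi_s(y,w_y)=\psi F_+,\qquad0\le\Phi(y,w_y)\le C\psi F_+.
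\]
In particular $I^2\le C\int_0^YF_+^2\,dy$. Also $I$ is bounded, since $\psi\rho\le Cy^{1+2a_-}$ is integrable.

The function $\psi F_+$ vanishes at $0$ and at $Y$. By convexity and integration by parts,
\[
\frac{I(t)-I(t-s)}s\le-\int_0^Y(\psi F_+)_y(t)\,\Big(\frac{w(t)-w(t-s)}s-\tau\Big)dy.
\]
Here $(\psi F_+)_y/\rho=(Y-y)F_++\psi(w_t-\tau)\chi_{\{F>0\}}$ lies in $L^2(\rho)$, locally in time. As $s\to0$, the last factor tends to $F_y/\rho$ in the same space. Hence, in distributions,
\[
I'\le-\int_0^Y\Big((Y-y)F_+F_y+\frac\psi\rho\,|(F_+)_y|^2\Big)dy\le-\frac12\int_0^YF_+^2\,dy\le-cI^2.
\]

\emph{Step 3: Conclusion.} A bounded nonnegative solution of $I'\le-cI^2$ on $(-\infty,0)$ vanishes identically. So $g(w_y)\le\tau M$ a.e. Letting $\tau\to0$ gives $g(w_y)\le0$. The same argument for $-w$, with flux $-g(-s)$, gives the opposite inequality. Thus $w_y$ equals the zero of $g$, and $w_t=0$.
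\end{proof}

\begin{lem}\label{tang}
Let $\A(\xi)$ satisfy \eqref{A1} with an admissible $h$. Let $u$ be an entire solution of $\rho\partial_tu=\div(\rho\A(\D u))$ with bounded gradient. For every tangential unit vector $\nu$ and every $\kappa>0$, the function $(\partial_\nu u-2\kappa)_+^2$ is a $\Lambda$-subsolution for some $\Lambda$.
\end{lem}
\begin{proof}
Let $\Delta_s$ denote the difference quotient of step $s$ in the direction $\nu$. Put $v=\Delta_su$ and $Z=\Delta_s\A(\D u)$. Then
\[
\rho\partial_tv=\div(\rho Z),\qquad|v|\le C,\qquad|\D v|+|Z|\le C/s,\qquad Z\cdot\D v\ge0.
\]

\emph{Step 1: Energy bound.} For a smooth cut-off $\zeta$,
\[
\int\zeta^2Z\cdot\D v\,dm\le C+2\Big|\int Z\cdot(v\zeta\D\zeta)\,dm\Big|.
\]
If $p\ge2$, then $|Z|^2\le CZ\cdot\D v$, and the last term can be absorbed. If $p<2$, we move the difference quotient from $\A(\D u)$ to $v\zeta\D\zeta$. The last term is then at most $C+C\int\zeta|\D v|\,dm$, and it can be absorbed because $|\D v|^2\le CZ\cdot\D v$. In both cases $\int_{Q_R}Z\cdot\D v\,dm\le C_R$, uniformly in $s$.

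Let $\Theta(\xi)$ be locally Lipschitz and vanish near $0$. By \eqref{A1}, $|\Delta_s\Theta(\D u)|^2\le C_\Theta Z\cdot\D v$. Therefore $\partial_\nu\Theta(\D u)\in L^2(Q_R,m)$, and the difference quotients converge to it strongly. We use this for
\[
\Theta_1=\chi(\xi)\xi,\qquad\Theta_2=\chi(\xi)\A(\xi),\qquad\Theta_3=(\xi\cdot\nu-\kappa)_+,
\]
where $\chi$ is smooth, vanishes near $0$, and equals $1$ for $|\xi|\ge\kappa$.

\emph{Step 2: The exceptional set.} Let $S_s$ be the set of points $X$ such that $v(X)>2\kappa$, while $\partial_\nu u\le\kappa$ at $X$ or at $X+s\nu$. On the segment between these two points, $\Theta_3(\D u)$ has mean at least $\kappa$ and vanishes at one end. So
\[
\int_0^s|\partial_\nu\Theta_3(\D u)|(X+\sigma\nu)\,d\sigma\ge\kappa\quad\text{for a.e. }X\in S_s.
\]
Chebyshev's inequality gives $m(S_s\cap Q_R)\le Cs^2$. Hence $\int_{S_s\cap Q_R}(|\D v|+|Z|)\,dm\le Cs\to0$.

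\emph{Step 3: Passage to the limit.} On $\{v>2\kappa\}\setminus S_s$ we have $\D v=\Delta_s\Theta_1(\D u)$ and $Z=\Delta_s\Theta_2(\D u)$. There, moreover, $|Z|\le\Lambda|\D v|$ and $Z\cdot\D v\ge\Lambda^{-1}|\D v|^2$, with $\Lambda$ independent of $s$. Let $G(r)=(r-2\kappa)_+^2$. By the previous steps, in $L^1(Q_R,m)$,
\[
\D G(v)\to G'(\partial_\nu u)\,\partial_\nu\Theta_1(\D u),\qquad G'(v)Z\to G'(\partial_\nu u)\,\partial_\nu\Theta_2(\D u).
\]
Both limits lie in $L^2(Q_R,m)$, and the first one is $\D G(\partial_\nu u)$. The two pointwise inequalities survive by a.e.\ convergence along a subsequence. It remains to let $s\to0$ in
\[
\rho\partial_tG(v)-\div(\rho G'(v)Z)=-\rho G''(v)\,Z\cdot\D v\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{liou}]
We prove the theorem for every admissible $h$, and also in the interior setting.

\emph{Step 1: Tangential derivatives at infinity.} Let $\nu$ be a tangential coordinate direction with $\partial_\nu u\not\equiv0$. Replacing $\nu$ by $-\nu$ if necessary, $M_\nu=\operatorname{ess\,sup}\partial_\nu u>0$. Apply Lemma \ref{tang} with $\kappa=M_\nu/4$, and then Lemma \ref{sub}(i). We get
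\[
\|\partial_\nu u-M_\nu\|_R\to0\quad\text{as }R\to\infty.
\]
If there is no such $\nu$, then $u=u(y,t)$ and Lemma \ref{oned} concludes the proof; in the interior setting $u$ is constant. So assume that there is one.

\emph{Step 2: Blow-down.} By Lemma \ref{avg}, $\osc_{Q_R}u\le CR$. Apply Lemma \ref{comp} to $u_R=R^{-1}u(Rz,R^2t)$ as $R\to\infty$. We obtain an entire solution $\ell_0$, for some weight in $\W$, with bounded gradient. By Step 1 its tangential gradient is a constant $\xi'\ne0$. In the interior setting $\ell_0$ is therefore affine. In the half-space, Lemma \ref{oned} with $g(s)=\A^y(\xi',s)$ shows that $\ell_0$ is affine and $\A^y(\D\ell_0)=0$.

\emph{Step 3: Conclusion.} Since $\D\ell_0\ne0$ and $\D u$ is bounded, assumption (a) of Proposition \ref{flat} holds for $u_R$, with $\Lambda$ independent of $R$. Also $P=0$, $f=0$, and $E(1,\ell_0)\to0$ along the sequence. Scaling back, we find affine functions $\ell_R$ with $\|u-\ell_R\|_r\le Cr(r/R)^\gamma$ for $r\le R$. Letting $R\to\infty$ with $r$ fixed shows that $u$ is affine. The conormal condition then gives $\A^y(\D u)=0$.
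\end{proof}

\section{Lipschitz estimates}\label{s6}
We first check that the approximations of Lemma \ref{approx} are regular, with no uniformity in $j$.

\begin{lem}\label{qual}
The functions $u_j$ and $\D u_j$ are continuous on $\overline{Q_{3/4}}$.
\end{lem}
\begin{proof}
Fix $j$ and $X\in\overline{Q_{3/4}}$. The field $\A_j(X,\cdot)$ satisfies \eqref{um} globally. Rescale a small cylinder $Q_{r_0}(X)$ to unit size, preserving gradients, and then divide the solution by a large constant. These operations preserve \eqref{um}. They make (b) and (c) of Proposition \ref{flat} true with $\ell_0=0$, uniformly in $X$. So there are affine functions $\ell_X$ such that
\begin{equation}\label{camp}
\|u_j-\ell_X\|_{r,X}\le Cr^{1+\gamma}\qquad\text{for }r\le r_0.
\end{equation}
If $t'\le t$ and $r=d(X,X')\le r_0/2$, then $Q_r(X')\subset Q_{2r}(X)$. By \eqref{aff},
\begin{equation}\label{camp2}
r|\D\ell_X-\D\ell_{X'}|+|\ell_X(z')-\ell_{X'}(z')|\le Cr^{1+\gamma}.
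\end{equation}
By Lebesgue's theorem $u_j(X)=\ell_X(z)$ a.e. Then \eqref{camp2} shows that this representative is $C^{1,\gamma}$, with $\D u_j(X)=\D\ell_X$.
\end{proof}

Consider a solution $u$ of \eqref{eq} in $Q_1(X_0)$, where \eqref{A1}--\eqref{A3} hold on that cylinder with constant $\Lambda$ and an admissible $h$. We say that $u$ is \emph{$\Lambda$-normalized} if $u$ and $\D u$ are continuous on the closed cylinder and
\[
|\D u|\le1,\qquad\min\{1,1/y_0\}\,|\A^y(X_0,0)|\le\Lambda.
\]
We write $E_X$ for the quantity $E$ with centre $X$ and field $\A(X,\cdot)$. In the next two statements, constants depend only on $N,a_\pm,p,q,\alpha,\Lambda$, and on $\delta$ where indicated.

\begin{lem}\label{allscales}
For every $\delta>0$ there is $r_\delta>0$ with the following property. If $u$ is $\Lambda$-normalized, $X\in\overline{Q_{1/2}(X_0)}$ and $r\le r_\delta$, then $E_X(r,\ell)\le\delta$ for some affine $\ell$ with $|\D\ell|\le1$.
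\end{lem}
\begin{proof}
Suppose that this fails for solutions $u_k$, at points $X^k=(x_k,y_k,t_k)$ and scales $r_k\to0$. Let
\begin{gather*}
v_k=\frac{u_k(x_k+r_kx,\,r_ky,\,t_k+r_k^2t)-u_k(X^k)}{r_k},\qquad d_k=\frac{y_k}{r_k},\\
B_k=\A_k(X^k,\cdot)-\A_k(X^k,0),\qquad c_k=\A_k^y(X^k,0).
\end{gather*}
The normalization and \eqref{A2} give $|c_k|\le C\max\{1,y_k\}$. So $c_k$ is bounded if $d_k$ is, and $|c_k|/d_k\le C\max\{1/d_k,r_k\}\to0$ if $d_k\to\infty$. The errors $P_k$ and $f_k$ tend to zero by \eqref{A2} and \eqref{fsmall}. The $v_k$ are locally bounded by Lemma \ref{avg}. By \eqref{A1} the $B_k$ are locally equicontinuous, and their limits satisfy \eqref{A1} with an admissible $h$.

Lemma \ref{comp} and Theorem \ref{liou} now give an affine limit $v$ with $|\D v|\le1$. In Case 2 it satisfies $B^y(\D v)+c_\infty=0$. Scaling $v$ back yields affine functions $\ell_k$ with $E_{X^k}(r_k,\ell_k)\to0$, a contradiction.
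\end{proof}

\begin{pro}\label{alt}
There are $\theta,\gamma\in(0,1)$ and $C$ such that every $\Lambda$-normalized solution satisfies
\[
\text{either}\quad\sup_{Q_\theta(X_0)}|\D u|<\frac14\qquad\text{or}\quad[\D u]_{C^{0,\gamma}(Q_\theta(X_0))}\le C.
\]
\end{pro}
\begin{proof}
\emph{Step 1: Slopes at all scales.} Whenever $\frac1{16}\le|\D\ell_0|\le1$, assumption (a) of Proposition \ref{flat} holds for $\A(X,\cdot)$ with a fixed constant. Let $\gamma,K,\delta_0$ be the corresponding constants. We fix below a small $\delta\le\delta_0$. By \eqref{A2} and \eqref{fsmall}, there is $\theta\le\min\{r_\delta/2,1/4\}$ such that (b) holds after rescaling any $Q_r(X)$ with $r\le2\theta$ and $X\in\overline{Q_\theta(X_0)}$.

For such $X$ and $j\ge0$, let $\xi_j(X)$ be a slope given by Lemma \ref{allscales} at scale $2^{1-j}\theta$. By \eqref{aff} and the continuity of $\D u$,
\begin{equation}\label{slopes}
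|\xi_{j+1}(X)-\xi_j(X)|\le C\delta,\quad|\xi_1(X)-\xi_0(X_0)|\le C\delta,\quad\limsup_{j\to\infty}|\xi_j(X)-\D u(X)|\le C\delta.
\end{equation}
For the same reason, any affine function produced by Proposition \ref{flat} at $X$ has slope $\D u(X)$. Therefore
\begin{equation}\label{lock}
|\xi_j(X)|\ge\tfrac1{16}\quad\Longrightarrow\quad|\xi_j(X)-\D u(X)|\le K\delta.
\end{equation}
We choose $\delta$ so that $C\delta$ and $K\delta$ are at most $1/100$.

\emph{Step 2: From small scales to large ones.} Suppose that $|\D u(X_*)|\ge\frac14$ for some $X_*\in\overline{Q_\theta(X_0)}$. By \eqref{slopes}, $|\xi_j(X_*)|\ge\frac18$ for all large $j$. If this holds for some $j\ge1$, then \eqref{lock} improves it to $|\xi_j(X_*)|\ge\frac14-K\delta$, and so $|\xi_{j-1}(X_*)|\ge\frac18$. By downward induction, $|\xi_1(X_*)|\ge\frac18$.

Now \eqref{slopes} gives $|\xi_1(X)|\ge\frac1{16}$ for every $X\in\overline{Q_\theta(X_0)}$. So Proposition \ref{flat} applies at scale $\theta$ at each of these points. This gives \eqref{camp} for $u$, hence \eqref{camp2}, with uniform constants.
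\end{proof}

We shall apply this alternative in intrinsic cylinders. For $\lambda,r>0$, let $Q^\lambda_r(X_0)$ have the same base as $Q_r(X_0)$ and time interval $(t_0-r^2/h(\lambda),t_0)$. It is contained in $Q_{\bar r}(X_0)$, where $\bar r=r\max\{1,h(\lambda)^{-1/2}\}$. Suppose that $Q_{\bar r}(X_0)\subset Q_{3/4}$, and set
\begin{equation}\label{resc}
\tilde u(x,y,t)=\frac1{\lambda r}\,u\Big(x_0+rx,\,ry,\,t_0+\frac{r^2t}{h(\lambda)}\Big).
\end{equation}
Then $\tilde u$ solves a problem of the form \eqref{eq} in the unit cylinder centred at $(0,y_0/r,0)$. Its field is $\A(\cdot,\lambda\xi)/(\lambda h(\lambda))$, and its forcing term is $rf/(\lambda h(\lambda))$. Condition \eqref{A1} holds with the same $L$ and with $h(\lambda\,\cdot)/h(\lambda)$, and the conditions on $b$ are preserved. The constants in \eqref{A2} and in the bound for $f$ become at most
\begin{equation}\label{consts}
L\bar r^\alpha\Big(1+\frac1{\lambda h(\lambda)}\Big)\qquad\text{and}\qquad CLr^\alpha\,\frac{h(\lambda)^{1/q}}{\lambda h(\lambda)}.
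\end{equation}
From now on, \emph{universal} means depending only on $N,a_\pm,p,q,\alpha,L$.

\begin{pro}\label{lip}
Assume \eqref{A1}--\eqref{A3} with an admissible $h$, and $|\A(X,0)|\le L$. Let $u$ solve \eqref{eq} in $Q_{3/4}$, with $|u|\le L$ and with $u,\D u$ continuous on $\overline{Q_{3/4}}$. Then $|\D u|\le\lambda_0$ in $Q_{2/3}$, for a universal $\lambda_0\ge1$.
\end{pro}
\begin{proof}
Let $S$ be the maximum of $(\frac34-d(X,0))^2|\D u(X)|$ over $\overline{Q_{3/4}}$, attained at $X_0$. We may assume that $S\ge1$. Put
\[
\sigma=\tfrac34-d(X_0,0),\qquad\lambda=4|\D u(X_0)|=4S/\sigma^2\ge1,\qquad r=\sqrt S/\lambda.
\]
Since $h(\lambda)\ge1/\lambda$, we have $\bar r\le r\sqrt\lambda=\sigma/2$, and the constants \eqref{consts} are universally bounded. By maximality, $|\D u|\le\lambda$ in $Q_{\sigma/2}(X_0)$.

So $\tilde u$ is $\Lambda$-normalized with $\Lambda$ universal, and $|\D\tilde u|=\frac14$ at the centre. The second alternative of Proposition \ref{alt} must hold, and it implies that $\osc\tilde u\ge c>0$. But $|\tilde u|\le L/\sqrt S$. Hence $S\le C$.
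\end{proof}

\section{H\"older estimates for the gradient}\label{s7}
\begin{pro}\label{hol}
Under the assumptions of Proposition \ref{lip}, $[\D u]_{C^{0,\beta}(Q_{3/5})}\le C$, with $\beta>0$ and $C$ universal.
\end{pro}
\begin{proof}
\emph{Step 1: The cylinders.} Fix $X_0\in\overline{Q_{3/5}}$. Set
\[
\lambda_j=2^{-j}\lambda_0,\qquad r_j=\tau^jr_0,\qquad Q^j=Q^{\lambda_j}_{r_j}(X_0).
\]
Here $r_0$ is universal and such that $Q^0\subset Q_{1/15}(X_0)$, and $\tau$ will be chosen below. From one index to the next, $h(\lambda_j)$ changes by a factor of at most $2^{|p-2|}$, and $\lambda_jh(\lambda_j)$ by a factor of at most $2^p$. So there is a universal $\tau_0\le2^{-p}$ such that, for all $\tau\le\tau_0$, the cylinders $Q^j$ are nested and their constants \eqref{consts} have a universal bound independent of $j$ and $\tau$.

\emph{Step 2: The conormal term.} Suppose that $|\D u|\le\lambda_i$ in $Q^i$ for all $i\le j$. We claim that
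\[
g_j=\min\{1,r_j/y_0\}\frac{|\A^y(X_0,0)|}{\lambda_jh(\lambda_j)}
\]
has a universal bound independent of $\tau$. First, $g_0\le L$. Let $i<j$. If $y_0\le r_i$, the second part of Lemma \ref{avg}, applied to the rescaling \eqref{resc} of $u$ on $Q^i$, gives $g_i\le C$. Then $g_{i+1}\le2^pC$. If $y_0>r_i$, then $g_{i+1}\le2^p\tau g_i\le g_i$. The claim follows.

Thus the rescaling of $u$ on $Q^j$ is $\Lambda$-normalized, with $\Lambda$ universal and independent of $\tau$.

\emph{Step 3: Iteration.} Take $\theta,\gamma$ from Proposition \ref{alt} for this $\Lambda$, and let $\tau=\min\{\tau_0,2^{-|p-2|}\theta\}$. Then $Q^{j+1}\subset Q^{\lambda_j}_{\theta r_j}(X_0)$. If the first alternative holds at step $j$, we get $|\D u|\le\lambda_{j+1}$ in $Q^{j+1}$ and can continue. Let $J\le\infty$ be the first step at which it fails.

With $\tau_1=2^{-|p-2|}\tau$, we have $Q_{c\tau_1^j}(X_0)\subset Q^j$ for a universal $c>0$. Therefore
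\[
\osc_{Q_{c\tau_1^j}(X_0)}\D u\le2\lambda_j\quad\text{for }j\le J.
\]
If $J<\infty$, the second alternative gives
\[
\osc_{Q_s(X_0)}\D u\le C\lambda_J(s/\tau_1^J)^\gamma\quad\text{for }s\le c\theta\tau_1^J.
\]
Hence $\osc_{Q_s(X_0)}\D u\le Cs^\beta$ for all $s\le c$, with $\beta=\min\{\gamma,\log2/\log(1/\tau_1)\}$. As $X_0$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Lemma \ref{qual}, Propositions \ref{lip} and \ref{hol} apply to the functions $u_j$ of Lemma \ref{approx}, with constants independent of $j$. In the limit, $\|\D u\|_{C^{0,\beta}(Q_{3/5})}\le C$. After decreasing $\beta$, we may assume that $\beta\le\alpha$ and that $H=\A(X,\D u)$ satisfies the same bound.

Let $X_0\in\overline{Q_{1/2}}$, $T(z)=\D u(X_0)\cdot(z-z_0)$ and $r\le1/10$. Apply Lemma \ref{avg} to $(u-T)/(Cr^{1+\beta})$, rescaled from $Q_r(X_0)$ to unit size. The constant in that lemma is $c_0=H^y(X_0)/(Cr^\beta)$. If $y_0=0$, we get $|H^y(X_0)|\le Cr^\beta$ for all small $r$. This is the conormal condition.

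For general $X_0$ it follows that $|H^y(X_0)|\le Cy_0^\beta$, so $\min\{1,r/y_0\}|H^y(X_0)|\le Cr^\beta$. The same lemma now gives
\begin{equation}\label{taylor}
\osc_{Q_r(X_0)}(u-T)\le Cr^{1+\beta},
\end{equation}
which contains the required regularity in time.

(ii) The argument above is valid on a cylinder slightly larger than $Q_{1/2}$. Let $X$ be close to $X_0$, and let $\ell_0$ be the spatial Taylor polynomial of $u$ at $X$ of degree one. By \eqref{taylor} and the bound on $H^y$, we have $E_X(r,\ell_0)\le Cr^\beta$. Since $\mu+|\D u(X_0)|>0$, assumption (a) of Proposition \ref{flat} holds uniformly in $X$. Moreover $D_\xi\A(X,\cdot)$ has a uniform modulus of continuity near $\D u(X)$. So that proposition applies at a fixed small scale, with $\gamma=\alpha$. We obtain \eqref{camp} and \eqref{camp2} for $u$ with exponent $\alpha$, as required.
\end{proof}

\subsection{Curved characteristic manifolds and the fractional $p$-Laplacian}
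\begin{proof}[Proof of Corollary \ref{curved}]
Near a point of $\Gamma$, write $\Omega=\{y>\varphi(x)\}$. As in \cite{AFV}, use $\Phi(x,y)=(x,y+\varphi(x))$, whose Jacobian matrix $J$ is $C^{0,\alpha}$ and has determinant $1$. The function
\[
\frac{\delta(\Phi(x,y))}y=\int_0^1(\partial_y\delta)(\Phi(x,sy))\,ds
\]
is $C^{0,\alpha}$ and locally bounded away from zero. Let $b$ be its $a$-th power. Then $u\circ\Phi$ solves \eqref{eq} with $\rho=y^a$, forcing term $b\,(f\circ\Phi)$, and field $bJ^{-1}\A(\Phi(z),t,J^{-T}\xi)$. This field satisfies \eqref{A1} and \eqref{A2}, so Theorem \ref{main} applies after a dilation.

Near interior points, apply the theorem with $\rho\equiv1$, $b=\delta^a$ and field $b\A$. Its proof holds unchanged in the interior setting, where only Case 1 of Lemma \ref{comp} occurs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{frac}]
Let $U$ be the optimal extension of a local minimizer, and let $a=p-1-sp>-1$. Then $U$ minimizes $\int y^a|\D U|^p$ under all compactly supported variations whose trace is supported in $\Omega$. So $U$ is a stationary solution of \eqref{model}, with the conormal condition on $\Omega$.

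Local minimizers of the $p$-energy for a doubling measure supporting an $L^1$ Poincar\'e inequality are locally bounded \cite{KS}. Hence $U$ is bounded near each point of $\Omega\times\{0\}$. After a dilation and multiplication by a constant, $|U|\le1$ in $Q_1$. Theorem \ref{main}(i) then applies with $L$ depending only on $p$.
\end{proof}

\begin{thebibliography}{CKKSS}
\bibitem[Ant]{Ant} C. A. Antonini, \emph{Schauder estimates for quasilinear parabolic equations with general Orlicz growth}, arXiv:2610.27426.
\bibitem[AFV1]{AFV} A. Audrito, G. Fioravanti, S. Vita, \emph{Schauder estimates for parabolic equations with degenerate or singular weights}, Calc. Var. Partial Differential Equations 63 (2024).
\bibitem[AFV2]{AFV2} A. Audrito, G. Fioravanti, S. Vita, \emph{Higher order Schauder estimates for degenerate or singular parabolic equations}, arXiv:2403.08575.
\bibitem[BDGLS]{BDGLS} V. B\"ogelein, F. Duzaar, U. Gianazza, N. Liao, C. Scheven, \emph{Schauder estimates for parabolic $p$-Laplace systems}, arXiv:2507.15722.
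\bibitem[Bre]{Bre} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem[CKKSS]{CKKSS} L. Capogna, J. Kline, R. Korte, N. Shanmugalingam, M. Snipes, \emph{Neumann problems for $p$-harmonic functions, and induced nonlocal operators in metric measure spaces}, preprint, 2022.
\bibitem[CS]{CS} F. Chiarenza, R. Serapioni, \emph{A remark on a Harnack inequality for degenerate parabolic equations}, Rend. Sem. Mat. Univ. Padova 73 (1985).
\bibitem[DiB]{DiB} E. DiBenedetto, \emph{Degenerate parabolic equations}, Springer, 1993.
\bibitem[DF]{DF} E. DiBenedetto, A. Friedman, \emph{H\"older estimates for nonlinear degenerate parabolic systems}, J. Reine Angew. Math. 357 (1985).
\bibitem[DJ]{DJ} H. Dong, S. Jeon, \emph{Schauder type estimates for degenerate or singular parabolic systems with partially DMO coefficients}, arXiv:2502.08926.
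\bibitem[DP]{DP} H. Dong, T. Phan, \emph{On parabolic and elliptic equations with singular or degenerate coefficients}, Indiana Univ. Math. J. 72 (2023).
\bibitem[DPS]{DPS} H. Dong, T. Phan, Y. Sire, \emph{Sobolev estimates for singular-degenerate quasilinear equations beyond the $A_2$ class}, arXiv:2305.07634.
\bibitem[FKS]{FKS} E. Fabes, C. Kenig, R. Serapioni, \emph{The local regularity of solutions of degenerate elliptic equations}, Comm. Partial Differential Equations 7 (1982).
\bibitem[GJS]{GJS} D. Giovagnoli, D. Jesus, L. Silvestre, \emph{$C^{1+\alpha}$ regularity for fractional $p$-harmonic functions}, arXiv:2509.26565.
\bibitem[HK]{HK} P. Haj\l asz, P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000).
\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.
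\bibitem[IJS]{IJS} C. Imbert, T. Jin, L. Silvestre, \emph{H\"older gradient estimates for a class of singular or degenerate parabolic equations}, Adv. Nonlinear Anal. 8 (2019).
\bibitem[KS]{KS} J. Kinnunen, N. Shanmugalingam, \emph{Regularity of quasi-minimizers on metric spaces}, Manuscripta Math. 105 (2001).
\bibitem[LOS]{LOS} H.-S. Lee, J. Ok, K. Song, \emph{$C^{1,\alpha}$-regularity of weak solutions to the fractional $p$-Laplace equation in the full parameter range}, arXiv:2612.21576.
\bibitem[Lie]{Lie} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate parabolic equations}, Nonlinear Anal. 14 (1990).
\bibitem[Lio]{Lio} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.
\bibitem[Mos]{Mos} J. Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. 17 (1964).
\bibitem[Sav]{Sav} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007).
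\bibitem[Ser]{Ser} J. Serra, \emph{Regularity for fully nonlinear nonlocal parabolic equations with rough kernels}, Calc. Var. Partial Differential Equations 54 (2015).
\bibitem[Sim]{Sim} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997).
\bibitem[STV]{STV} Y. Sire, S. Terracini, S. Vita, \emph{Liouville type theorems and regularity of solutions to degenerate or singular problems part I: even solutions}, Comm. Partial Differential Equations 46 (2021).
\bibitem[SV]{SV} Y. Sire, E. Valdinoci, \emph{Rigidity results for some boundary quasilinear phase transitions}, Comm. Partial Differential Equations 34 (2009).
\bibitem[TTV]{TTV} S. Terracini, G. Tortone, S. Vita, \emph{Higher order boundary Harnack principle via degenerate equations}, Arch. Ration. Mech. Anal. 248 (2024).
\end{thebibliography}

\end{document}
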